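# Maucourant's limit theorem for Haar measure by the method of moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maucourant proved that the Haar measure of a semisimple linear group, viewed from far away and renormalised, converges to a nonzero Radon measure on the space of matrices. We give a short proof in full generality. Every polynomial moment of the Haar measure on the operator-norm ball of radius $T$ is exactly a finite sum of terms $c\,T^s(\log T)^j$ with $s$ real. The renormalised moments are bounded, so they converge, and the Weierstrass approximation theorem finishes the proof. We then recover the description of the limit, the theorem for lattices and the remainder terms.

## 1. Introduction

Throughout, $G$ is a connected noncompact semisimple real Lie group with finite centre and real rank $r$, and $\mu$ is a Haar measure on $G$. We fix a representation $\rho:G\to GL(V)$ with finite kernel on a finite-dimensional real vector space. It need not be irreducible, and $G$ may have compact factors.

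**Theorem A** (Maucourant [M, Theorem 1]). *There are a rational number $d>0$, an integer $b$ with $0\le b\le r-1$, and a nonzero Radon measure $\mu_\infty$ on $\operatorname{End}(V)$ such that, for every continuous compactly supported $f:\operatorname{End}(V)\to\mathbb C$,*

$$
\mu_T(f):=\frac1{T^d(\log T)^b}\int_G f\Big(\frac{\rho(g)}T\Big)\,d\mu(g)\ \longrightarrow\ \int f\,d\mu_\infty\qquad(T\to\infty).
$$

The exponent $b$ is called $e$ in [M].

### Previous work

Duke–Rudnick–Sarnak [DRS] and Eskin–McMullen [EM] reduced the counting of lattice points in norm balls to the computation of volumes. Independently of [M], Gorodnik and Weiss [GW] stated the volume asymptotic for norm balls, and proved it for irreducible $\rho$ under a genericity condition. I know of two approaches that go beyond this case.

The first constructs the limit and then proves convergence to it. Maucourant [M, §§2.1–2.5] expands the Cartan Jacobian and sorts its terms by the faces of the weight polytope. He chooses an adapted basis of weights, makes a $T$-dependent change of variables and determines the limiting domain. He then proves that the resulting singular densities are integrable, that the main terms do not cancel, and that the other terms are negligible. His argument needs all these steps even if the error estimates are discarded. Gorodnik, Oh and Shah [GOS] extend the result to symmetric varieties, working mainly with irreducible representations. They construct measures on the Satake boundary and prove an asymptotic formula for integrals of test functions over the Weyl chamber.

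The second approach is algebro-geometric. Benoist and Oh [BO] obtain volume asymptotics from resolution of singularities. Chambert-Loir and Tschinkel [CT] obtain volume asymptotics and equidistribution from normal crossing compactifications, meromorphic continuation of Igusa integrals and a Tauberian theorem.

### What is new

The contribution is the proof of Theorem A, which is **entirely contained in Section 2**. It tests the measures against polynomials, and so shows that the limit exists without constructing it. No analysis of a limiting domain or density is needed, nor any compactification or Tauberian theorem. The cases $b=0$ and $b>0$ are treated together, as are reducible and irreducible representations.

Beyond textbook structure theory, the proof uses one classical integral over a simplex and the theorems of Weierstrass and Riesz. To my knowledge the method of moments has not been applied to this problem before. The polytope $P$ below and its relation to $(d,b)$ are due to Maucourant, but no result of [M] is used.

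Sections 3–5 are not needed for Theorem A. They show that the other general theorems of [M] also follow quickly. Section 3 describes $d$, $b$ and $\mu_\infty$, Section 4 treats lattices, and Section 5 gives remainder terms.

## 2. Proof of Theorem A

### Notation

Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with maximal compact subgroup $K$, and a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. Let $\Sigma^+$ be a system of positive restricted roots, with multiplicities $m_\alpha$ and closed chamber $\mathfrak a^+$. Put

$$
\beta=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad J(a)=\prod_{\alpha\in\Sigma^+}\big(e^{\alpha(a)}-e^{-\alpha(a)}\big)^{m_\alpha}.
$$

We use two standard facts.

* We have $G=K\exp(\mathfrak a^+)K$, and in these coordinates $d\mu(ke^ak')=J(a)\,dk\,da\,dk'$. Here $dk$ is the Haar probability measure and $da$ is a suitable Lebesgue measure [H, Ch. I, Theorem 5.8].
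* By Weyl's unitary trick, $V$ has an inner product for which $\rho(K)$ is orthogonal and $d\rho(\mathfrak a)$ is symmetric. Thus $\rho(e^a)=\sum_{\chi\in\Phi}e^{\chi(a)}p_\chi$, where $\Phi\subset\mathfrak a^*$ is the set of weights and the $p_\chi$ are the orthogonal projections onto the weight spaces. Each weight is a rational combination of the simple roots.

Let $B$ be the closed unit ball of the operator norm, and let $G_T=\{g:\|\rho(g)\|\le T\}$. We always write $T=e^t$ with $t>0$. Since $\|\rho(ke^ak')\|=\max_\chi e^{\chi(a)}$,

$$
G_T=K\exp(tP)K,\qquad\text{where } P=\{a\in\mathfrak a^+:\chi(a)\le1\text{ for all }\chi\in\Phi\}.
$$

For $a\ne0$, the operator $d\rho(a)$ is nonzero, symmetric and traceless, so $\max_\chi\chi(a)>0$. Hence $P$ is a compact polytope. It contains all small vectors of $\mathfrak a^+$, so it has nonempty interior. Define

$$
d=\max_P\beta,\qquad F=\{a\in P:\beta(a)=d\},\qquad b=\dim F .
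$$

Since $\beta>0$ in the open chamber, we have $d>0$ and $b\le r-1$. In the coordinates given by the simple roots, $\beta$ and the vertices of $P$ are rational, so $d\in\mathbb Q$.

### An integral over a polytope

The following computation is classical; compare [Ba] and [BBDKV].

**Lemma 1.** *Let $P\subset\mathbb R^r$ be a compact convex polytope with nonempty interior. Let $\lambda$ be a real linear form whose maximum $D$ on $P$ is attained exactly on a face of dimension $n$. Then*

$$
E_\lambda(t)=\int_{tP}e^{\lambda(a)}\,da
$$

*is a finite linear combination of functions $t^je^{st}$ with $j\in\mathbb Z_{\ge0}$ and $s\in\mathbb R$. Moreover $E_\lambda(t)\sim c\,t^ne^{Dt}$ as $t\to\infty$, with $c>0$.*

*Proof.* Suppose first that $P$ is a simplex with vertices $v_0,\dots,v_r$. The linear substitution $(t,a)=\sum_i x_i(1,v_i)$ maps the positive orthant onto the cone $\{t\ge0,\ a\in tP\}$. So, for $z>D$,

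$$
\int_0^\infty e^{-zt}E_\lambda(t)\,dt=c_0\prod_{i=0}^r\frac1{z-\lambda(v_i)},\qquad c_0>0 .
$$

The Laplace transform of $t^je^{st}$ is $j!/(z-s)^{j+1}$. Partial fractions and the injectivity of the Laplace transform give the first claim. The rightmost pole is at $D$, has order $n+1$ and has a positive leading coefficient. This gives the second claim.

In general, triangulate $P$ and add. The leading coefficients are positive, so they do not cancel. The face $P\cap\{\lambda=D\}$ is the union of its intersections with the simplices, so the largest dimension of such an intersection is $n$. ∎

### Step 1. The masses $\mu_T(B)$ are bounded above and below

On $\mathfrak a^+$ we have $J\le e^\beta$. Fix an interior point $a_0$ of $P$, so that $J(a_0)>0$. Since $\sinh(x+y)\ge e^y\sinh x$ for $x,y\ge0$, we have $J(a_0+a)\ge J(a_0)e^{\beta(a)}$ for $a\in\mathfrak a^+$. By convexity, $a_0+(t-1)P\subset tP$ for $t>1$. Therefore

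$$
J(a_0)\,E_\beta(t-1)\ \le\ \mu(G_T)=\int_{tP}J(a)\,da\ \le\ E_\beta(t).
$$

By Lemma 1, both bounds have order $t^be^{dt}$. So there are constants $c_1,c_2$ such that

$$
0<c_1\le\mu_T(B)\le c_2\qquad\text{for all large }T. \tag{1}
$$

### Step 2. The moments on $B$ converge

Let $q$ be a homogeneous polynomial of degree $m$ on $\operatorname{End}(V)$. Its average

$$
\bar q(x)=\iint_{K\times K}q\big(\rho(k)x\rho(k')\big)\,dk\,dk'
$$

is again a polynomial. Hence $\bar q(\rho(e^a))J(a)$ is a finite sum $\sum_\lambda c_\lambda e^{\lambda(a)}$ over real linear forms $\lambda$, and

$$
\int_Bq\,d\mu_T=t^{-b}e^{-(d+m)t}\sum_\lambda c_\lambda E_\lambda(t).
$$

By Lemma 1, this is a finite linear combination of functions $t^je^{st}$ with $j\in\mathbb Z$ and $s\in\mathbb R$. By (1), it is bounded by $c_2\sup_B|q|$ for large $t$.

*A bounded combination of this kind converges.* Indeed, unless it is zero, it is asymptotic to its term with lexicographically largest $(s,j)$. That term is bounded, so it is constant or tends to $0$.

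Thus $\int_Bq\,d\mu_T$ converges for every homogeneous polynomial $q$, and so for every polynomial.

### Step 3. Conclusion

Polynomials are uniformly dense in $C(B)$, and the masses $\mu_T(B)$ are bounded. So $\int_Bf\,d\mu_T$ converges for every $f\in C(B)$.

For $f\in C_c(\operatorname{End}V)$ and $R>0$, put $f_R(x)=f(Rx)$. By definition,

$$
\mu_T(f)=R^d\Big(\frac{\log RT}{\log T}\Big)^b\mu_{RT}(f_R). \tag{2}
$$

If $R$ is large, $f_R$ is supported in $B$, so the right side converges as $T\to\infty$. Thus $f\mapsto\lim\mu_T(f)$ is a positive linear functional on $C_c(\operatorname{End}V)$. By the Riesz representation theorem it is given by a Radon measure $\mu_\infty$. If $f\ge\mathbf 1_B$, then $\mu_\infty(f)\ge c_1$ by (1), so $\mu_\infty\ne0$. This proves Theorem A. ∎

## 3. The exponents and the limit measure

Let $\Phi_0$ be the set of weights identically equal to $1$ on $F$. Put $p=\sum_{\chi\in\Phi_0}p_\chi$ and $M=\rho(G)\,p\,\rho(G)$. The following complements to Theorem A are stated in [M, §1.1].

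**Proposition B.**

1. *We have $\mu_\infty(RE)=R^d\mu_\infty(E)$ for every Borel set $E$ and every $R>0$. If $B'$ is the unit ball of any norm, then $\mu_\infty(B')>0$ and $\mu\{g:\rho(g)\in TB'\}\sim\mu_\infty(B')\,T^d(\log T)^b$.*
2. *The point $\beta/d$ lies on the boundary of the convex hull $\mathcal C$ of $\Phi$. The smallest face of $\mathcal C$ containing it has codimension $b+1$.*
3. *The measure $\mu_\infty$ is $G\times G$-invariant, is carried by the single orbit $M$, and has full support in $M$.*

*Proof of 1.* Let $T\to\infty$ in (2) to obtain homogeneity. It implies $\mu_\infty(B')>0$ and $\mu_\infty(\partial B')=0$. Hence $\mu_T(B')\to\mu_\infty(B')$.

*Proof of 2.* The polar of $\mathcal C$ is $Q=\{a\in\mathfrak a:\chi(a)\le1\text{ for all }\chi\}$. It is compact for the same reason as $P$, so $0$ is interior to $\mathcal C$. Both $Q$ and $\tilde\beta=\sum m_\alpha|\alpha|$ are invariant under the Weyl group, so $\max_Q\tilde\beta=\max_P\tilde\beta=d$. Also $\beta\le\tilde\beta$, with equality exactly on $\mathfrak a^+$.

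Thus the maximum of $\beta$ on $Q$ is $d$, and it is attained exactly on $F$. By polarity, $\beta/d$ lies in the relative interior of the face of $\mathcal C$ dual to $F$. That face has dimension $r-1-b$. ∎

For part 3, choose $g=ke^ak'$ at random in $G_T$ according to normalised Haar measure.

**Lemma 2.** *Let $\ell$ be an affine function that is nonnegative on $P$, and put $X=t\,\ell(a/t)\ge0$. As $T\to\infty$, the variable $X$ is bounded in probability if $\ell$ vanishes identically on $F$. Otherwise $X\to\infty$ in probability.*

*Proof.* By (1), the density of $a$ on $tP$ is $O(t^{-b}e^{-dt}e^{\beta(a)})$. For $\theta\in\mathbb R$, let $D$ be the maximum of $\beta+\theta\ell$ on $P$, and let $n$ be the dimension of the face where it is attained. Lemma 1, applied to the linear part of $\beta+\theta\ell$, gives

$$
\mathbb E\,e^{\theta X}=O\big(t^{n-b}e^{(D-d)t}\big).
$$

If $\ell$ vanishes on $F$, take $\theta>0$ small. Comparing values at the vertices of $P$ gives $(D,n)=(d,b)$, so $\mathbb E\,e^{\theta X}=O(1)$.

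Otherwise take $\theta=-1$. Then either $D<d$, or $D=d$ and $n=\dim(F\cap\{\ell=0\})<b$. So $\mathbb E\,e^{-X}\to0$. Markov's inequality concludes both cases. ∎

*Proof of 3.* Since $G$ is unimodular, each $\mu_T$ is $G\times G$-invariant, and hence so is $\mu_\infty$. Fix $y\in F$ and write

$$
\frac{\rho(e^a)}T=\rho(e^{a-ty})\,p+\sum_{\chi\notin\Phi_0}e^{-(t-\chi(a))}p_\chi .
$$

Apply Lemma 2 to $\ell=1-\chi$, for which $X=t-\chi(a)$. The last sum tends to $0$ in probability. Moreover, given $\varepsilon>0$, there is an $R$ such that for large $T$, with probability at least $1-\varepsilon$, the first term lies in

$$
Z=\{\rho(e^x)p:\ x\in\mathfrak a,\ |\chi(x)|\le R\text{ for all }\chi\in\Phi_0\}.
$$

This set is compact, because it is a continuous image of a closed bounded subset of the vector space $\{(\chi(x))_{\chi\in\Phi_0}:x\in\mathfrak a\}$.

The law of $\rho(g)/T$ converges weakly to $\mu_\infty|_B/\mu_\infty(B)$, because $\mu_\infty(\partial B)=0$. This limit therefore gives mass at least $1-\varepsilon$ to every closed neighbourhood of the compact set $\rho(K)Z\rho(K)\subset M$, and hence to that set. So $\mu_\infty(B\setminus M)=0$.

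Since $\rho(e^{sy})p=e^sp$, the orbit $M$ is a cone, and homogeneity shows that $\mu_\infty$ is carried by $M$. The support of $\mu_\infty$ is invariant and meets $M$, so it contains $M$. ∎

## 4. Lattices

Call a simple factor of $G$ *active* if one of its roots is not identically zero on $F$. Let $N$ be the product of the active factors. Then $F\subset\operatorname{Lie}N$. Since $F\neq\{0\}$, there is at least one active factor, and every active factor is noncompact.

Let $\Gamma$ be a lattice in $G$. Normalise $\mu$ so that $\Gamma$ has covolume $1$, and put

$$
\nu_T(f)=\frac1{T^d(\log T)^b}\sum_{\gamma\in\Gamma}f\Big(\frac{\rho(\gamma)}T\Big).
$$

**Theorem C.** *If $\Gamma N$ is dense in $G$, then $\nu_T(f)\to\mu_\infty(f)$ for every $f\in C_c(\operatorname{End}V)$.*

This contains both cases of [M, Theorem 2].

* If $\Gamma$ is irreducible, in the sense that $\Gamma H$ is dense for every noncompact simple factor $H$, then $\Gamma N$ is dense.
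* The polytope of $(N,\rho|_N)$ is $P\cap\operatorname{Lie}N$, which contains $F$. So $N$ has the same exponents $(d,b)$ as $G$. If all proper normal subgroups have strictly smaller growth, then $N=G$.

*Proof.* We use the mixing argument of [DRS] and [EM]. Let $\pi$ be the representation of $G$ on the mean-zero functions $L^2_0(\Gamma\backslash G)$. An $N$-fixed vector lifts to a locally integrable function on $G$. This function is left invariant under $\Gamma$ and, by normality, under $N$. By density it is constant, and hence zero.

The Howe–Moore theorem ([HM]; [Z, Theorem 2.2.20]) states the following. For a unitary representation of a finite product of connected noncompact simple Lie groups with finite centre, if no factor has a nonzero fixed vector, then all matrix coefficients vanish at infinity.

The projections onto the fixed vectors of the noncompact simple factors of $G$ commute with $\pi(G)$ and with each other. They split $L_0^2$ into finitely many orthogonal invariant pieces. On each piece, every noncompact factor either acts trivially or has no nonzero fixed vector. On a nonzero piece, some active factor is of the second kind.

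Apply Howe–Moore on each piece to the factors of the second kind. We obtain $\langle\pi(e^a)v,w\rangle\to0$ when the components of $a$ in all active factors tend to infinity. The convergence is uniform for $v,w$ in compact sets, such as $K$-orbits. By Lemma 2, applied to positive roots, these components do tend to infinity in probability on $G_T$. So every matrix coefficient $\xi$ of $\pi$, being bounded, satisfies

$$
\int_{G_T}|\xi|\,d\mu=o\big(T^d(\log T)^b\big). \tag{3}
$$

Take $\psi\in C_c(G)$ with $\psi\ge0$ and $\int\psi\,d\mu=1$. Put $\Psi(\Gamma g)=\sum_\gamma\psi(\gamma g)$, and define

$$
\xi_\psi(g)=\langle\pi(g)(\Psi-1),\Psi-1\rangle,\qquad
f_\psi(x)=\iint\psi(u)\psi(v)f\big(\rho(u)^{-1}x\rho(v)\big)\,d\mu(u)\,d\mu(v).
$$

Unfolding gives $1+\xi_\psi(g)=\sum_\gamma\int\psi(u)\psi(\gamma^{-1}ug)\,d\mu(u)$. Multiply by $f(\rho(g)/T)$, integrate, and substitute $g=u^{-1}\gamma v$. The result is

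$$
\nu_T(f_\psi)=\mu_T(f)+\frac1{T^d(\log T)^b}\int_Gf\Big(\frac{\rho(g)}T\Big)\xi_\psi(g)\,d\mu(g). \tag{4}
$$

By Theorem A and (3), $\nu_T(f_\psi)\to\mu_\infty(f)$.

Taking $f\ge0$ equal to $1$ on a large ball shows that $\nu_T(Z)=O(1)$ for every compact set $Z$. For general $f$, as the support of $\psi$ shrinks to the identity, $f_\psi\to f$ uniformly, with supports in a fixed compact set. Hence $\nu_T(f)\to\mu_\infty(f)$. ∎

## 5. Remainder terms

The next theorem is [M, Theorems 3 and 4]. Here we use a direct estimate at the maximising vertex of $P$, which is closer to Maucourant's method. We do not optimise the exponent or reproduce the numerical values in the examples of [M].

**Theorem D.** *Suppose $b=0$. There is an effective $\delta>0$ with the following property. For every $\sigma\in(0,1]$, every compactly supported $\sigma$-Hölder function $f$, and the unit ball $B'$ of every norm,*

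$$
\mu_T(f)=\mu_\infty(f)+O(T^{-\sigma\delta}),\qquad\mu_T(B')=\mu_\infty(B')+O(T^{-\delta}).
$$

*If $G$ is almost simple and $r\ge2$, the same holds for $\nu_T$, with $\delta$ independent of $\Gamma$.*

*Proof.* By the scaling identity (2), which also holds for $\nu_T$, we may assume that $f$ is supported in $B$. Let $\|f\|_\sigma$ be its Hölder norm, including the supremum norm. Fix a Euclidean norm $|\cdot|$ on $\mathfrak a$, and let $L$ bound the norms of all roots and weights.

*Haar measure.* Write $F=\{y\}$. Choose $c>0$ such that $\beta(v-y)\le-c|v-y|$ at every vertex $v$ of $P$. By convexity this inequality holds for all $v\in P$. With $\bar f$ the $K\times K$-average of $f$, define

$$
\phi(u,w)=\bar f\Big(\sum_\chi u_\chi p_\chi\Big)\prod_{\alpha\in\Sigma^+}\max(1-w_\alpha^2,0)^{m_\alpha}\qquad(u_\chi,w_\alpha\ge0).
$$

This function vanishes outside the unit cube and has Hölder norm $O(\|f\|_\sigma)$. Substituting $a=ty+x$ in the Cartan formula gives

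$$
\mu_T(f)=\int_{\mathfrak a}\phi(z_t(x))\,e^{\beta(x)}\,dx,\qquad
z_t(x)=\Big(\big(e^{\chi(x)-t(1-\chi(y))}\big)_\chi,\ \big(e^{-\alpha(x)-t\alpha(y)}\big)_\alpha\Big).
$$

If $\phi(z_t(x))\neq0$, then $y+x/t\in P$, so $\beta(x)\le-c|x|$.

Let $\tau$ be the least positive number among the $1-\chi(y)$ and the $\alpha(y)$. Each coordinate of $z_t(x)$ is either independent of $t$ or at most $e^{L|x|-\tau t}$. Put $\theta=\min(1,c/(2L))$. For $t'\ge t$,

$$
|\phi(z_t(x))-\phi(z_{t'}(x))|\ll\|f\|_\sigma\min\big(1,e^{L|x|-\tau t}\big)^\sigma\le\|f\|_\sigma\,e^{c|x|/2}\,T^{-\sigma\theta\tau}.
$$

Integrate against $e^{-c|x|}\,dx$ and let $t'\to\infty$. This gives $|\mu_T(f)-\mu_\infty(f)|\ll\|f\|_\sigma T^{-\sigma\theta\tau}$.

*Lattices.* As in [M], we use the uniform decay of matrix coefficients [KS, §3], with the explicit rate from [O]. For $G$ almost simple with $r\ge2$, there are effective $\kappa>0$ and $l\in\mathbb N$, depending only on $G$, such that

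$$
|\langle\pi(ke^ak')v,v\rangle|\ll e^{-\kappa|a|}\,S_l(v)^2
$$

for every smooth vector $v$ in a unitary representation without nonzero invariant vectors. Here $S_l$ is the Sobolev norm of order $l$.

For small $\eta$, choose a smooth $\psi$ supported in the $\eta$-ball with $S_l(\Psi-1)^2\ll\eta^{-A}$, where $A=2l+\dim G$. Since $1\le\|\rho(ke^ak')\|\le e^{L|a|}$, we get

$$
|\xi_\psi(g)|\ll\eta^{-A}\|\rho(g)\|^{-\kappa'},\qquad\kappa'=\min(\kappa/L,\,d/2).
$$

Summing over dyadic shells with (1) gives $\int_{G_T}\|\rho(g)\|^{-\kappa'}d\mu\ll T^{d-\kappa'}$. Also $|f-f_\psi|\ll\|f\|_\sigma\eta^\sigma\mathbf 1_{2B}$ and $\nu_T(2B)=O(1)$. So (4) yields

$$
|\nu_T(f)-\mu_T(f)|\ll\|f\|_\sigma\big(\eta^\sigma+\eta^{-A}T^{-\kappa'}\big).
$$

Take $\eta=T^{-\kappa'/(A+1)}$. For both $\mu_T$ and $\nu_T$ we now have an error $O(\|f\|_\sigma T^{-\sigma\delta_0})$, with an effective $\delta_0>0$ independent of $\Gamma$.

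*Norm balls.* Choose functions $f_\pm$ of Lipschitz norm $O(1/\varepsilon)$ with

$$
\mathbf 1_{(1-\varepsilon)B'}\le f_-\le\mathbf 1_{B'}\le f_+\le\mathbf 1_{(1+\varepsilon)B'} .
$$

By homogeneity of $\mu_\infty$, the error for $B'$ is $O(\varepsilon+\varepsilon^{-1}T^{-\delta_0})$. Take $\varepsilon=T^{-\delta_0/2}$. The theorem follows with $\delta=\delta_0/2$. ∎
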